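\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the geometric lemma for low-dimensional\\
intrinsic Lipschitz graphs, with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, F\"assler and Zambanini proved that $k$-dimensional intrinsic Lipschitz
graphs in the Heisenberg group $\Hn$, $1\le k\le n$, satisfy a geometric lemma
for horizontal $\beta$-numbers. They use three different arguments, which give
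the exponent $4$ for $k=1$ and $k=n$, and exponents of at least $32$ for
$1<k<n$. We give one self-contained proof of about two pages. It yields the
exponent $4$ for every $k$. We also show that this exponent is optimal for
every $k$.
\end{abstract}

\section{Introduction}

\subsection*{Setting}

Let $J$ be the standard complex structure on $\R^{2n}$, so that $J$ is
orthogonal and $J^2=-\id$. Put $\omega(z,w)=\ip{Jz}{w}$. The Heisenberg group
is $\Hn=\R^{2n}\times\R$ with the product and Kor\'anyi metric
\[
(z,t)(w,s)=\bigl(z+w,\;t+s+\tfrac12\omega(z,w)\bigr),\qquad
d(q,q')=\|q^{-1}q'\|,\qquad \|(z,t)\|^4=|z|^4+16t^2 .
\]
We write $B(q,r)$ for balls in $\Hn$, $\pi(z,t)=z$, and
$\delta_r(z,t)=(rz,r^2t)$. A subspace $V\subset\R^{2n}$ is \emph{isotropic} if
$\omega$ vanishes on it, that is, if $JV\perp V$. A \emph{horizontal
$k$-plane} is a left translate of $V\times\{0\}$, where $V$ is isotropic of
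dimension $k$.

Fix $1\le k\le n$ and an isotropic subspace $V$ of dimension $k$. The
\emph{graph map} of $\varphi:V\to V^\perp\times\R$ is
$\Phi(x)=(x,0)\varphi(x)$. Following \cite{FSSC}, the set $E=\Phi(V)$ is an
\emph{entire $k$-dimensional intrinsic $L$-Lipschitz graph} if
\begin{equation}\label{eq:ilip}
\bigl\|(x-y,0)\,\Phi(x)^{-1}\Phi(y)\bigr\|\le L|x-y|,\qquad x,y\in V .
\end{equation}
For $q\in E$ and $r>0$, the horizontal and the stratified $\beta$-numbers are
defined by
\begin{align*}
\beta(q,r)^2&=\inf_\Sigma\fint_{E\cap B(q,r)}\frac{d(y,\Sigma)^2}{r^2}\,d\Hk(y),\\
\widehat\beta(q,r)^4&=\inf_\Sigma\biggl[
\fint_{E\cap B(q,r)}\frac{\operatorname{dist}(\pi y,\pi\Sigma)^2}{r^2}\,d\Hk(y)
+\biggl(\fint_{E\cap B(q,r)}\frac{d(y,\Sigma)^2}{r^2}\,d\Hk(y)\biggr)^{2}\biggr],
\end{align*}
where $\Sigma$ ranges over the horizontal $k$-planes. These are the numbers
$\beta^E_{2,\mathcal V_k}$ and $\widehat\beta^E_{2,\mathcal V_k}$ of
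\cite{CFZ}. Clearly $\beta\le\widehat\beta$. Both are Borel functions, since a
countable dense family of planes suffices in the infima. The \emph{geometric
lemma} $\mathrm{GLem}(\beta,p)$ is the estimate
\[
\int_0^R\int_{E\cap B(q_0,R)}\beta(q,r)^p\,d\Hk(q)\,\frac{dr}{r}\le CR^k,
\qquad q_0\in E,\ R>0,
\]
and $\mathrm{GLem}(\widehat\beta,p)$ is defined in the same way.

\subsection*{Previous results}

For $k=1$, $\mathrm{GLem}(\beta,4)$ follows from the traveling salesman
theorems of Li and Schul \cite{LS} and Li \cite{Li}. The main theorem of Chen,
F\"assler and Zambanini \cite[Theorem 1.2]{CFZ} states that every entire
$k$-dimensional intrinsic Lipschitz graph satisfies $\mathrm{GLem}(\beta,p)$
for some $p=p(k)$, and that one can take $p=4$ if $k=1$ or $k=n$. To our
knowledge theirs is the only known proof for $k>1$. It has three cases.
\begin{itemize}
\item For $k=1$ it compares several horizontal lifts and uses the $L^\infty$
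form of Dorronsoro's theorem.
\item For $k=n$ it proves an isotropic Dorronsoro theorem, localizes it by
lifting and extension theorems for intrinsic Lipschitz maps, and applies the
Poincar\'e inequality.
\item For $1<k<n$ it runs an induction on $k$ based on Orponen's
integral-geometric method \cite{O}. This involves slicing by lines and
hyperplanes, choosing generic simplices, and an iterative construction of
horizontal planes. It gives $p(2)=32$, and the exponent grows with $k$.
\end{itemize}
The authors expect that the exponents in the third case are not sharp. They
also leave open whether their pointwise comparison with Euclidean coefficients
\cite[Theorem 1.3]{CFZ} has a counterpart in that case. For $k=1$ they deduce
from Juillet's curve \cite{J,FPZ} that no exponent $p<4$ is possible with
uniform constants.

\subsection*{What is new}

\begin{theorem}\label{thm:main}
Let $1\le k\le n$. Every entire $k$-dimensional intrinsic $L$-Lipschitz graph
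in $\Hn$ satisfies $\mathrm{GLem}(\widehat\beta,4)$, and hence
$\mathrm{GLem}(\beta,4)$, with a constant depending only on $k$ and $L$.
\end{theorem}

This contains \cite[Theorem 1.2]{CFZ} and improves it for $1<k<n$. The whole
proof is in Section~\ref{sec:proof}. It has no cases and no induction, and it
uses no slicing, lifting, extension theorem or area formula. The only tools
are Rademacher's theorem, the divergence theorem, the Poincar\'e inequality on
a Euclidean ball, and Plancherel's theorem.

The idea is to take the ordinary least-squares affine approximation of
$\pi\circ\Phi$ on a ball. Two things must then be controlled: its failure to
be isotropic, which is a skew-symmetric matrix $S$, and the vertical error
$g$. The contact equation bounds $2\nabla g-Sx$ by the horizontal error. On a
ball, the rotation field $Sx$ is orthogonal to all gradients, so $S$ and
$\nabla g$ are bounded separately. An explicit formula then makes the plane
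isotropic without changing $g$.

The plan of bounding the vertical error by the horizontal one, through the
contact equation and the Poincar\'e inequality, comes from the case $k=n$ of
\cite{CFZ}. Perturbing vectors by means of $J$ to reach an isotropic plane
also appears there. The new ingredients are the orthogonality argument
\eqref{eq:pyth} and the closed formula \eqref{eq:N}.

Section~\ref{sec:more} contains two complements that are not needed for
Theorem~\ref{thm:main}. The pointwise comparison holds for all $k$. Also, for
every $1\le k\le n$ there is a single graph for which all exponents $p<4$
fail.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Implicit constants depend only on $k$ and $L$. Let $P:\R^{2n}\to V$ be the
orthogonal projection. Let $D(x,r)$ denote a ball in $V\cong\R^k$, and put
$D=D(0,1)$. Write $\Phi=(f,h)$, with $f:V\to\R^{2n}$ and $h:V\to\R$, and put
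$\Lambda=1+L$. The definition of $\Phi$, condition \eqref{eq:ilip} and the
triangle inequality give
\begin{equation}\label{eq:graph}
Pf(x)=x,\qquad |x-y|\le|f(x)-f(y)|\le d(\Phi(x),\Phi(y))\le\Lambda|x-y| .
\end{equation}
This is all that we shall use about $\Phi$. The last coordinate of
$\Phi(x)^{-1}\Phi(y)$ is $h(y)-h(x)-\frac12\omega(f(x),f(y)-f(x))$, and by
\eqref{eq:graph} it is $O(|x-y|^2)$. Hence $h$ is locally Lipschitz. At each
point where $f$ is differentiable, and so almost everywhere, we obtain the
familiar contact equation
\begin{equation}\label{eq:contact}
2\,\partial_vh=\omega(f,\partial_vf),\qquad v\in V .
\end{equation}
We shall compare $\widehat\beta$ with the Euclidean coefficient
\[
\Omega(x,r)^2=\inf\biggl\{\fint_{D(x,r)}\frac{|f-A|^2}{r^2}\;:\;
A:V\to\R^{2n}\text{ affine}\biggr\},
\]
in which $A$ is not subject to any isotropy condition.

\subsection{The estimate on one ball}

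Call a map $\A:V\to\Hn$ \emph{flat} if its image is a horizontal $k$-plane and
$P\pi\A=\id$.

\begin{proposition}\label{prop:local}
For all $x_0\in V$ and $r>0$ there is a flat map $\A$ such that
\[
\fint_{D(x_0,r)}\biggl(\frac{|f-\pi\A|^2}{r^2}+\frac{d(\Phi,\A)^4}{r^4}\biggr)
\lesssim\Omega(x_0,r)^2 .
\]
\end{proposition}

\begin{proof}
Let $a=\fint_{D(x_0,r)}f$, so that $Pa=x_0$. The map
$x\mapsto\delta_{1/r}\bigl((a,0)^{-1}\Phi(x_0+rx)\bigr)$ again satisfies
\eqref{eq:graph}. Since left translations and dilations preserve horizontal
planes, we may assume that $D(x_0,r)=D$ and $\fint_Df=0$. Then
$|f|\le2\Lambda$ on $D$. Write $\Omega=\Omega(0,1)$.

Let $M$ be the orthogonal projection of $f$ onto the affine maps in
$L^2(D;\R^{2n})$. The map $M$ is linear because $\fint_Df=0$. Its operator
norm is $\lesssim1$ because $\|M\|_{L^2(D)}\le\|f\|_{L^2(D)}$. Finally
$PM=\id$, because the projection acts coordinate by coordinate and $Pf=\id$ is
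already affine. Put
\[
u(x)=f(x)-Mx,\qquad g(x)=h(x)-\tfrac12\omega(Mx,f(x)),\qquad S=M^*JM:V\to V .
\]
Then $\fint_D|u|^2=\Omega^2$. Also $\ip{Sx}{y}=\omega(Mx,My)$, so $S$ is
skew-symmetric.

\medskip
\emph{Step 1: $\nabla g$ and $S$ are small.} By \eqref{eq:contact}, for almost
every $x$ and all $v\in V$,
\begin{align*}
2\,\partial_vg&=\omega(f,\partial_vf)-\omega(Mx,\partial_vf)-\omega(Mv,f)\\
&=\omega(u,\partial_vf+Mv)+\omega(Mx,Mv).
\end{align*}
The last term is $\ip{Sx}{v}$, and $|\partial_vf+Mv|\lesssim|v|$. Therefore
\begin{equation}\label{eq:key}
|2\nabla g(x)-Sx|\lesssim|u(x)|\qquad\text{for almost every }x .
\end{equation}
Since $S$ is skew-symmetric, the field $Sx$ is divergence free and tangent to
$\partial D$. So $\int_D\ip{\nabla g}{Sx}=0$ by the divergence theorem, and
\begin{equation}\label{eq:pyth}
4\fint_D|\nabla g|^2+\fint_D|Sx|^2=\fint_D|2\nabla g-Sx|^2\lesssim\Omega^2 .
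\end{equation}

\medskip
\emph{Step 2: the plane.} Define
\begin{equation}\label{eq:N}
N=M+\tfrac12JS,\qquad c=\fint_Dg,\qquad \A(x)=(Nx,c)=(0,c)(Nx,0).
\end{equation}
As $V$ is isotropic, $PJS=0$. Hence $PN=\id$, and $N$ has rank $k$. For
$v\in V$ and $z\in\R^{2n}$ we have
\begin{equation}\label{eq:Jv}
\omega(Jv,z)=-\ip{v}{z}=-\ip{v}{Pz}.
\end{equation}
Using this with $PM=\id$ and $PJS=0$, we find
\[
\omega(Nx,Ny)=\ip{Sx}{y}-\tfrac12\ip{Sx}{y}+\tfrac12\ip{x}{Sy}+0=0 .
\]
Thus $N(V)$ is isotropic, and $\A$ is flat.

\medskip
\emph{Step 3: the distance.} By \eqref{eq:Jv} we have
$\omega(JSx,f(x))=-\ip{Sx}{x}=0$, so $\omega(Nx,f(x))=\omega(Mx,f(x))$.
Consequently
\[
\A(x)^{-1}\Phi(x)=\bigl(w(x),\,g(x)-c\bigr),\qquad\text{where}\quad
w(x)=f(x)-Nx=u(x)-\tfrac12JSx .
\]
We have $|w|\lesssim1$ on $D$, so $|w|^4\lesssim|w|^2$ there. The Poincar\'e
inequality $\fint_D|g-c|^2\lesssim\fint_D|\nabla g|^2$ and \eqref{eq:pyth} now
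give
\begin{align*}
\fint_D\bigl(|f-\pi\A|^2+d(\Phi,\A)^4\bigr)
&=\fint_D\bigl(|w|^2+|w|^4+16|g-c|^2\bigr)\\
&\lesssim\fint_D\bigl(|u|^2+|Sx|^2+|\nabla g|^2\bigr)\lesssim\Omega^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Summing over balls}

The next lemma is the $L^2$ case of Dorronsoro's classical theorem \cite{D}.
For completeness we include a version of the well-known Fourier proof; compare
\cite[Section 7.3]{Az}.

\begin{lemma}\label{lem:dor}
For all $x_0\in V$ and $R>0$,
\[
\int_0^R\int_{D(x_0,R)}\Omega(x,r)^2\,dx\,\frac{dr}{r}\lesssim R^k .
\]
\end{lemma}

\begin{proof}
Let $\chi:V\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $D(x_0,2R)$ and to
$0$ outside $D(x_0,3R)$. Then $F=\chi\cdot(f-f(x_0))$ is $4\Lambda$-Lipschitz,
so $\int|\nabla F|^2\lesssim R^k$. Let $e_1,\dots,e_k$ be an orthonormal basis
of $V$. For $x\in D(x_0,R)$ and $r<R$, affine interpolation at the points
$x,x+re_1,\dots,x+re_k$ gives
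\[
\Omega(x,r)^2\le\frac1{r^2}\fint_D\Bigl|F(x+ry)-F(x)
-\sum_jy_j\bigl(F(x+re_j)-F(x)\bigr)\Bigr|^2dy .
\]
As a function of $x$, the expression inside the norm has Fourier transform
$m_y(r\xi)\widehat F(\xi)$, where
\[
m_y(\xi)=e^{i\ip{\xi}{y}}-1-\sum_jy_j(e^{i\xi_j}-1).
\]
The terms linear in $\xi$ cancel, so $|m_y(\xi)|\lesssim\min(|\xi|^2,1)$
uniformly in $y\in D$. By Plancherel's theorem, the integral in the lemma is
at most a constant times
\[
\int_V|\widehat F(\xi)|^2\int_0^\infty\min(r^4|\xi|^4,1)\,\frac{dr}{r^3}\,d\xi
=\int_V|\xi|^2|\widehat F(\xi)|^2\,d\xi\lesssim\int_V|\nabla F|^2\lesssim R^k .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:graph}, $\Phi$ is bi-Lipschitz. Hence $\Hk|_E$ is comparable to
the image of Lebesgue measure under $\Phi$, and
\begin{equation}\label{eq:balls}
\Phi\bigl(D(x,r/\Lambda)\bigr)\subset E\cap B(\Phi(x),r)\subset\Phi\bigl(D(x,r)\bigr).
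\end{equation}
In particular $\Hk(E\cap B(\Phi(x),r))$ is comparable to $r^k$, and every
Borel function $G\ge0$ satisfies
\[
\fint_{E\cap B(\Phi(x),r)}G\,d\Hk\lesssim\fint_{D(x,r)}G\circ\Phi .
\]
In the definition of $\widehat\beta(\Phi(x),r)$ take $\Sigma=\A(V)$, where
$\A$ is given by Proposition~\ref{prop:local} for the ball $D(x,r)$. With the
Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:pointwise}
\widehat\beta(\Phi(x),r)^4\lesssim
\fint_{D(x,r)}\biggl(\frac{|f-\pi\A|^2}{r^2}+\frac{d(\Phi,\A)^4}{r^4}\biggr)
\lesssim\Omega(x,r)^2 .
\end{equation}
Therefore, by \eqref{eq:balls} and Lemma~\ref{lem:dor},
\[
\int_0^R\int_{E\cap B(\Phi(x_0),R)}\widehat\beta(q,r)^4\,d\Hk(q)\,\frac{dr}{r}
\lesssim\int_0^R\int_{D(x_0,R)}\Omega(x,r)^2\,dx\,\frac{dr}{r}\lesssim R^k .
\qedhere
\]
\end{proof}

\section{Complements}\label{sec:more}

\subsection{Parametrized coefficients}

Flat maps are exactly the graph maps of the intrinsic affine functions of
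\cite{CFZ}. In our notation, the parametrized coefficients of
\cite[Theorem 1.3]{CFZ} are
\begin{align*}
\Omega^{\mathrm{iso}}(x,r)^2&=\inf_{\A\text{ flat}}\fint_{D(x,r)}\frac{|f-\pi\A|^2}{r^2},\\
\widehat\Omega(x,r)^4&=\inf_{\A\text{ flat}}\biggl[\fint_{D(x,r)}\frac{|f-\pi\A|^2}{r^2}
+\biggl(\fint_{D(x,r)}\frac{d(\Phi,\A)^2}{r^2}\biggr)^2\biggr].
\end{align*}
The map $\pi\A$ is affine whenever $\A$ is flat. So the proof of
\eqref{eq:pointwise} shows that
\[
\widehat\beta(\Phi(x),r)^4\lesssim\widehat\Omega(x,r)^4\lesssim\Omega(x,r)^2
\le\Omega^{\mathrm{iso}}(x,r)^2\le\widehat\Omega(x,r)^4 .
\]
In particular Lemma~\ref{lem:dor} also holds for $\Omega^{\mathrm{iso}}$. This
extends the case $k=n$ of \cite[Theorem 1.3]{CFZ}, including its isotropic
Dorronsoro estimate, to all $1\le k\le n$.

For $k=1$, that theorem uses suprema in place of averages, and our proof gives
this comparison too. Here $S=0$, so $w=u$, and \eqref{eq:key} gives
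$\sup_D|g-c|\lesssim\sup_D|u|$. The least-squares projection is bounded on
$L^\infty(D)$ and fixes affine maps. Hence
\[
\sup_D|f-\pi\A|^2+\sup_Dd(\Phi,\A)^4\lesssim\sup_D|u|^2
\lesssim\inf_{A\text{ affine}}\,\sup_D|f-A|^2 .
\]

\subsection{The exponent \texorpdfstring{$4$}{4} is optimal}

\begin{proposition}\label{prop:sharp}
For every $1\le k\le n$ there is an entire $k$-dimensional intrinsic Lipschitz
graph in $\Hn$ that fails $\mathrm{GLem}(\beta,p)$ for all $1\le p<4$.
\end{proposition}

\begin{proof}
\emph{The graph.} Let $a_j=j^{-1/2}/\log(j+1)$ for $j\ge1$. Then
$\sum a_j^2<\infty$, while $\sum a_j^{p/2}=\infty$ for $p<4$. Following Salem
and Zygmund \cite{SZ}, consider the functions
$\operatorname{Im}\prod_{j\le m}(1+ia_j\cos3^jt)$. They are bounded by
$\prod_j(1+a_j^2)^{1/2}<\infty$. An integer has at most one representation
$\sum\varepsilon_j3^j$ with $\varepsilon_j\in\{0,\pm1\}$, so these functions
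have mean zero and Fourier coefficient $a_j/2$ at $3^j$ for $j\le m$. Take a
weak-$*$ limit point in $L^\infty$ and integrate it twice. This gives a real
$2\pi$-periodic function $\psi\in C^{1,1}$ with
$|\widehat\psi(3^j)|=9^{-j}a_j/2$.

Fix an orthonormal basis $e_1,\dots,e_k$ of $V$ and put
$\varphi(x)=(\psi'(x_1)Je_1,-\psi(x_1))$. Then $f(x)=x+\psi'(x_1)Je_1$ and
$h(x)=\frac12x_1\psi'(x_1)-\psi(x_1)$. The last coordinate of
$\Phi(x)^{-1}\Phi(y)$ is
\begin{equation}\label{eq:tau}
\tfrac12(y_1-x_1)\bigl(\psi'(x_1)+\psi'(y_1)\bigr)-\psi(y_1)+\psi(x_1),
\end{equation}
which is $O(|x-y|^2)$ by Taylor's formula. So $\Phi$ is Lipschitz, and
\eqref{eq:ilip} holds for some $L$ by the triangle inequality.

\medskip
\emph{A four-point inequality.} Write
$\Delta_s^3\psi(t)=\psi(t+3s)-3\psi(t+2s)+3\psi(t+s)-\psi(t)$. We claim that,
for every horizontal plane $\Sigma$, every $y\in V$ and every $s>0$,
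\begin{equation}\label{eq:four}
|\Delta_s^3\psi(y_1)|\lesssim\rho^2,\qquad\text{where}\quad
\rho=\max_{0\le l\le3}d\bigl(\Phi(y+lse_1),\Sigma\bigr).
\end{equation}
Since $|\Delta_s^3\psi|\lesssim s^2$, we may assume $\rho\le s$. Write
$p_l=\Phi(y+lse_1)=q_l\cdot(w_l,\sigma_l)$, with $q_l\in\Sigma$,
$|w_l|\le\rho$ and $|\sigma_l|\le\rho^2$. Put $v_l=\pi q_l$ and
$z_l=\pi p_l=v_l+w_l$. The differences of the $v_l$ lie in an isotropic
subspace. Together with the formula for $f$, this gives, for $l=0,1$,
\[
s\,|z_{l+2}-2z_{l+1}+z_l|=|\omega(z_{l+1}-z_l,\,z_{l+2}-z_{l+1})|\lesssim s\rho .
\]
Hence $v_m-v_l=(m-l)(v_1-v_0)+O(\rho)$. Since $q_l^{-1}q_m=(v_m-v_l,0)$, the
last coordinate of $p_l^{-1}p_m$ is
\[
\tau_{lm}=\tfrac12\omega(v_m-v_l,\,w_l+w_m)+O(\rho^2)
=(m-l)(\lambda_l+\lambda_m)+O(\rho^2),
\]
where $\lambda_l=\frac12\omega(v_1-v_0,w_l)$. The combination
$T=\tau_{01}-\tau_{12}+\tau_{23}-\frac13\tau_{03}$ annihilates every
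expression of the form $(m-l)(\lambda_l+\lambda_m)$, so $T=O(\rho^2)$. The
first term of \eqref{eq:tau} is also of this form, and the remaining terms
give $T=-\frac23\Delta_s^3\psi(y_1)$. This proves \eqref{eq:four}.

\medskip
\emph{Divergence.} Let $s=3^{-j}$ and $r\in I_j=(4\Lambda s,12\Lambda s)$.
Average \eqref{eq:four} over $y\in D(x,s)$, use
$\Phi(D(x,4s))\subset B(\Phi(x),r)$, and take the infimum over $\Sigma$. This
gives
\[
\fint_{D(x,s)}|\Delta_s^3\psi(y_1)|\,dy\lesssim s^2\,\beta(\Phi(x),r)^2 .
\]
Now average over $x\in Q=[0,2\pi]^k$. By periodicity,
\[
\fint_Q\beta(\Phi(x),r)^2\,dx\gtrsim s^{-2}\fint_0^{2\pi}|\Delta_s^3\psi|
\ge s^{-2}\,|e^{i}-1|^3\,|\widehat\psi(3^j)|\gtrsim a_j .
\]
The intervals $I_j$ are disjoint, and each has $dr/r$-measure $\log3$. For
$2\le p<4$, Jensen's inequality therefore gives
\[
\int_0^{4\Lambda}\int_Q\beta(\Phi(x),r)^p\,dx\,\frac{dr}{r}
\gtrsim\sum_ja_j^{p/2}=\infty .
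\]
Since $\Phi$ is bi-Lipschitz, $\mathrm{GLem}(\beta,p)$ fails. It also fails
for $p<2$, because any horizontal $k$-plane through the centre of the ball
shows that $\beta\le1$.
\end{proof}

\end{document}
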